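\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{axiom}[theorem]{Axiom}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qp}{{\mathbb{Q}_p}}
\newcommand{\zp}{{\mathbb{Z}_p}}
\newcommand{\barK}{{\overline{K}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Hom}{\operatorname{Hom}}
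\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}
\title{Banach extensions of $\mathbb{C}_p$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Ext groups between $\mathbb{C}_p$-representations, and between Fontaine's almost $\mathbb{C}_p$-representations, in the category of all Banach representations of a local Galois group. The computation rests on a duality theorem with arbitrary Banach coefficients, and on the acyclicity of the kernel of the multiplication $\mathbb{C}_p\widehat{\otimes}\mathbb{C}_p\to\mathbb{C}_p$. Both come from estimates along cyclotomic and Kummer towers that are uniform over all finite extensions of the base field.
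\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a prime $p$ and a complete discretely valued extension $K$ of $\qp$ whose residue field is perfect. Write $G=\Gal(\barK/K)$, and let $C$ be the completion of $\barK$. A \emph{$C$-representation} is a finite dimensional $C$-vector space with a continuous semilinear $G$-action. If one forgets the $C$-structure, it becomes an object of the exact category $\cB$ of $\qp$-Banach representations of $G$.

Suppose for the moment that $K/\qp$ is finite. Fontaine \cite{Fon03} shows that this forgetful functor is \emph{fully faithful}. He then places the $C$-representations and the finite dimensional $\qp$-representations in one abelian subcategory $\cC\subset\cB$, that of \emph{almost $C$-representations}. He proves that the groups $\Ext^i_\cC$ are finite dimensional and satisfy a duality. This theory is one of the tools by which Colmez--Nizio\l{} \cite{CN} recover de Rham cohomology of $p$-adic analytic varieties from the Galois action on their pro-\'etale cohomology.

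For cohomology with compact support such a recipe has to be derived \cite{CGN2}, and so one needs the Ext groups in the \emph{ambient} category of topological Galois modules. Colmez--Gilles--Li--Nizio\l{} \cite[Appendix A]{CGLN} recently found that these are not Fontaine's groups: the space of self-extensions of $C$ is infinite dimensional. For this reason they replace Galois modules by a category of equivariant sheaves. Their result leaves the problem of \emph{computing} the groups $\Ext^i_\cB(X,Y)$ for $X,Y\in\cC$, and of determining how they differ from $\Ext^i_\cC(X,Y)$. We know of no description in the literature even of $\Ext^1_\cB(C,C)$.

In this paper we solve this problem in all degrees. After fixing notation in \S\ref{intro:cat}, we state the results in three steps. In \S\ref{intro:I} we give a duality theorem, which converts Ext groups into Galois cohomology of completed tensor products. In \S\ref{intro:II} we compute that cohomology and obtain the answer for $C$-representations. In \S\ref{intro:III} we treat almost $C$-representations; only this last step needs $K/\qp$ to be finite.

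\subsection{Category of almost $C$-representations}\label{intro:cat}

\begin{notation}\label{nota:basic}
We normalize $|p|=p^{-1}$, and write $\chi$ for the cyclotomic character. Group cohomology is continuous cohomology, and an undecorated $\hot$ is taken over $\qp$. The continuous dual of a topological $K$-vector space $M$ is $M^*$; if $K/\qp$ is finite, the trace identifies it with the $\qp$-dual. For $C$-representations $W,W_1,W_2$, put $W^\vee=\Hom_C(W,C)$ and
\[ I(W_1,W_2):=\ker\big(W_1\hot W_2\to W_1\otimes_C W_2\big),\qquad I:=I(C,C). \]
The fields $K$ and $C$ act on a tensor product through its \emph{last} factor.
\end{notation}

Suppose $K/\qp$ is finite. An object $X\in\cB$ lies in $\cC$ if $X/V\simeq C^d/V'$ for some $d\geq0$ and some finite dimensional $\qp$-subrepresentations $V\subset X$, $V'\subset C^d$. The integer $d=d(X)$ depends only on $X$. An extension $0\to Y\to Z\to X\to0$ in $\cB$ is \emph{almost split} if its push-out along $Y\to Y/V$ splits for some finite dimensional $V\subset Y$. For $X,Y\in\cC$, the subgroup $\Ext^1_\cC(X,Y)\subset\Ext^1_\cB(X,Y)$ consists of the almost split classes, and $\Ext^2_\cC(X,Y)$ is dual to $\Hom_\cB(Y,X(1))$; cf.\ Thm.~\ref{thm:fontaine}.

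\subsection{Ext groups I: duality}\label{intro:I}
By Tate, $H^1(G,C)=K\cdot\log\chi$. We show that this line is the target of a duality with \emph{arbitrary} Banach coefficients.

\begin{theorem}[cf.\ Thm.~\ref{thm:duality}]\label{introthm:duality}
For every $X\in\cB$ and every $C$-representation $W$, the cup product induces a quasi-isomorphism
\[ \mathrm{R}\!\Hom_\cB(X,W)\simeq \mathrm{R}\Gamma(G,X\hot W^\vee)^*[-1]. \]
In particular $\Ext^i_\cB(X,W)=0$ for $i\geq2$.
\end{theorem}

\begin{proof}[Sketch of main ideas]
A formal argument reduces the theorem to permutation representations. These are \emph{completed} direct sums, so we need an integral duality for $\mathrm{R}\Gamma(G_F,\cO_C)$ whose error is independent of the finite extension $F/K$. The cyclotomic tower and Ax's theorem bound the torsion. The remaining point is that $\log\chi$ is divisible in $H^1(G_F,\cO_C)$ by the different of $F/K$ and by no more, up to bounded error.
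\end{proof}

\subsection{Ext groups II: $C$-representations}\label{intro:II}
To apply Thm.~\ref{introthm:duality} with $X=C$, one needs the cohomology of $C\hot C$. This has infinite dimension over $C$, so classical Sen theory does not apply to it. It is not even clear a priori that its $H^1$ is Hausdorff.

\begin{theorem}[cf.\ Thm.~\ref{thm:kunneth}]\label{introthm:kunneth}
Let $W_1,W_2$ be $C$-representations.
\begin{enumerate}
\item $H^j(G,X\hot I(W_1,W_2))=0$ for every $X\in\cB$ and every $j\geq1$.
\item The $\barK$-span of $I(W_1,W_2)^G$ is dense in $I(W_1,W_2)$.
\end{enumerate}
\end{theorem}

By induction on $n\geq1$, Item (1) shows that $H^1(G,C^{\hot n}(m))$ is $K$ for $m=0$ and vanishes for $m\neq0$, as in Tate's theorem. Item (2) shows that the analogy fails in degree $0$: for $n\geq 2$ every twist has infinitely many independent invariants. Together with duality, this gives the first half of our main result.

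\begin{theorem}[cf.\ Thm.~\ref{thm:extC}]\label{introthm:extC}
For $C$-representations $W_1,W_2$, we have
\[ \Ext^1_\cB(W_1,W_2)\simeq\big((W_1\hot W_2^\vee)^G\big)^*,\qquad \Ext^i_\cB(W_1,W_2)=0\quad(i\geq2). \]
The classes of $C$-linear extensions are the functionals that vanish on $I(W_1,W_2^\vee)^G$. They have infinite codimension whenever $W_1,W_2\neq0$.
\end{theorem}

\begin{remark}
The input for Thm.~\ref{introthm:kunneth} comes from \emph{Kummer towers}. For suitable $x\in\cO_F$, the units $u=x/(x-1)$ and $w=1/(x-1)$ satisfy $\dlog w=x\dlog u$. Hence their Kummer cocycles, which take values in $\zp(1)$, become proportional in $H^1(G_F,\cO_C(1))$, with ratio $x$. A $\qp$-linear map that nearly commutes with $G_F$ must nearly preserve this ratio; cf.\ Prop.~\ref{prop:linear}.
\end{remark}

\subsection{Ext groups III: almost $C$-representations}\label{intro:III}

\begin{theorem}[cf.\ Thm.~\ref{thm:almost}]\label{introthm:almost}
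Suppose $K/\qp$ is finite, and let $X,Y\in\cC$.
\begin{enumerate}
\item There is a natural exact sequence
\[ 0\to\Ext^1_\cC(X,Y)\to\Ext^1_\cB(X,Y)\to Q(X,Y)\to\Ext^2_\cC(X,Y)\to\Ext^2_\cB(X,Y)\to0, \]
where $Q(X,Y)$ is isomorphic to a sum of $d(X)d(Y)$ copies of the infinite dimensional space $(I^G)^*$.
\item $\Ext^2_\cB(X,Y)$ is dual to the space of morphisms $Y\to X(1)$ \emph{of finite rank}, and $\Ext^i_\cB(X,Y)=0$ for $i\geq3$.
\end{enumerate}
\end{theorem}

Thus the two families of Ext groups agree exactly when $X$ or $Y$ is finite dimensional. The result of \cite{CGLN} says that the functor $D^b(\cC)\to D^b(\cB)$ is not full. By Item (2) it is not faithful either, and it even identifies non-isomorphic objects; cf.\ Cor.~\ref{cor:derived}.

\subsection{Structure of the paper}
In \S\ref{sec:nota} we set up the complexes that compute Ext groups. In \S\ref{sec:axiom} we deduce duality from an axiom on permutation modules. The axiom is verified in \S\ref{sec:verify}, for $C$ and for $\qp(1)$. In \S\ref{sec:kummer} we prove the estimate coming from Kummer towers. The Ext groups are computed in \S\ref{sec:ext}, which ends with a comparison with earlier work.

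\section{Notations: Banach representations and their complexes}\label{sec:nota}

In this section and the next, $E$ is a complete discretely valued extension of $\qp$, with uniformizer $\varpi$ and residue field $k_E$. Later it will be $\qp$ or $K$. Here Banach spaces, $\Hom$ and $(-)^*$ are taken over $E$.

\subsection{Banach spaces}
We use freely the Hahn--Banach, open mapping and Banach--Steinhaus theorems. Since $E$ is discretely valued, every Banach space is isomorphic to some $c_0(T)$, and every closed subspace has a closed complement; see \cite{Sch02}. Since $\cO_E$ is complete,
\begin{equation}\label{eq:cotorsion}
\Ext^1_{\cO_E}(N,\cO_E)=0\quad\text{for every torsion-free $\cO_E$-module $N$.}
\end{equation}

\begin{lemma}\label{lem:banach}
Let $P^\bullet$ be a complex of Banach spaces, with cocycles $Z^j$, coboundaries $B^j$ and cohomology $H^j$.
\begin{enumerate}
\item The homology of the dual complex at $(P^j)^*$ surjects onto $(H^j)^*$. The map is bijective if $B^{j+1}$ is closed.
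\item If $H^j$ is finite dimensional, then $B^j$ is closed.
\item Let $d:P\to P'$ be a continuous linear map of Banach spaces. If $d^*$ is injective with closed image, then $d$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Surjectivity in (1) is Hahn--Banach. If $B^{j+1}$ is closed, a functional that kills $Z^j$ defines a continuous functional on $B^{j+1}\simeq P^j/Z^j$, and this extends to $P^{j+1}$. Item (2) follows from the open mapping theorem.

For (3), use norms with values in $|E|$, with unit balls $P^\circ,P'^\circ$. There is $c$ with $\|\lambda\|\leq c\|d^*\lambda\|$ for all $\lambda\in P'^*$. Let $L$ be the closure of $d(P^\circ)$, and let $y\notin L$. Then $y\notin L+p^mP'^\circ$ for some $m$. Hahn--Banach, applied to the norm defined by this lattice, gives $\lambda$ with $|\lambda|\leq1$ on $L$ and $|\lambda(y)|>1$. Then $\|\lambda\|\leq c$, so $\|y\|>1/c$. Hence $L$ contains a ball around $0$, and successive approximation shows that $d$ is surjective.
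\end{proof}

\subsection{Complexes}
A Banach representation is a Banach space $X$ with a linear action such that $G\times X\to X$ is continuous. It has a $G$-stable bounded open lattice $X^\circ$. Short exact sequences of Banach representations split as sequences of Banach spaces.

\begin{construction}\label{cons:complex}
Let $P^\bullet(Y)=\Cont(G^\bullet,Y)$ be the complex of inhomogeneous continuous cochains; we use the same notation for lattices. For Banach representations $X,Y$, put
\[ P^j(X,Y):=\Hom(X,P^j(Y)). \]
This is the Banach space of functions $f:G^j\to\Hom(X,Y)$ such that $f(\cdot)(x)$ is continuous for every $x$; these functions are bounded. We give $P^\bullet(X,Y)$ the usual differential for the action $(g\phi)(x)=g\phi(g^{-1}x)$ on $\Hom(X,Y)$.

For a Banach space $B$, let $G$ act on $\Cont(G,B)$ by right translation. Evaluation at $1$ gives $\Hom_G(X,\Cont(G,B))=\Hom(X,B)$, so $\Cont(G,B)$ is injective. Hence the homogeneous cochains $\Cont(G^{\bullet+1},Y)\simeq\Cont(G,P^\bullet(Y))$ form an injective resolution of $Y$. Applying $\Hom_G(X,-)$ gives $P^\bullet(X,Y)$, which therefore computes the Yoneda groups $\Ext^i(X,Y)$. For $E=\qp$, these are the groups $\Ext^i_\cB(X,Y)$.
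\end{construction}

\begin{lemma}\label{lem:cd}
We have $\Ext^i(X,Y)=0$ for $i\geq3$. In particular $H^i(G,Y)=0$ for $i\geq3$.
\end{lemma}

\begin{proof}
The complex $\Hom_{\cO_E}(X^\circ,P^\bullet(Y^\circ))$ is torsion-free and $\varpi$-adically complete, so it is enough to show that its reduction is exact in degrees $\geq3$. As $X^\circ$ is the completion of a free module, the reduction is $\Hom_{k_E}(\overline X,P^\bullet(\overline Y))$, where $\overline X=X^\circ/\varpi$ and $\overline Y=Y^\circ/\varpi$. It computes $\Ext^i(\overline X,\overline Y)$ in discrete $k_E[G]$-modules.

Choose an exact sequence $0\to\overline Y\to J^0\to J^1\to N\to0$ with $J^0,J^1$ injective. We have $\mathrm{cd}_p(G)\leq2$ by \cite[II, \S2.2 and \S4.3]{Ser94}. So for finite dimensional $M$,
\[ \Ext^1(M,N)=H^3(G,\Hom(M,\overline Y))=0. \]
Every discrete module is a union of finite dimensional ones. By Zorn's lemma $N$ is injective, and the claim follows.
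\end{proof}

\section{Axiom: duality with Banach coefficients}\label{sec:axiom}

We show that a duality holds for all Banach representations once it holds \emph{uniformly} for finite permutation modules.

\begin{notation}\label{nota:datum}
A \emph{duality datum} $(E,R,D,n,\tr)$ consists of:
\begin{itemize}
\item a Banach $E$-algebra $R$ with a continuous $G$-action, and a $G$-stable bounded open $\cO_E$-subalgebra $R^\circ$;
\item a Tate twist $D=R(m)$, with lattice $D^\circ=R^\circ(m)$;
\item an $\cO_E$-linear map $\tr:P^n(D^\circ)\to\cO_E$ that vanishes on coboundaries.
\end{itemize}
For a Banach representation $M$, let $\check P^i(M)=P^{n-i}(M)^*$, with differential $\lambda\mapsto(-1)^{i+1}\lambda\circ d$.
\end{notation}

\begin{construction}\label{cons:alpha}
The equivariant pairing $\Hom(X,D)\times(X\hot_ER)\to D$, $(\phi,x\otimes r)\mapsto\phi(x)r$, gives a cup product
\[ P^i(X,D)\times P^j(X\hot_ER)\to P^{i+j}(D). \]
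(The product is a continuous cochain because elements of $P^i(X,D)$ are bounded.) By the Leibniz rule,
\[ \alpha_X:P^\bullet(X,D)\to\check P^\bullet(X\hot_ER),\qquad \alpha_X(f)(a)=\tr(f\cup a), \]
is a continuous map of complexes, natural in $X$. For an open subgroup $U\subset G$, put $\Lambda_U=\cO_E[G/U]$. The same formula gives an integral map
\[ \alpha_U:P^\bullet(\Hom(\Lambda_U,D^\circ))\to\Hom_{\cO_E}\big(P^{n-\bullet}(\Lambda_U\otimes R^\circ),\cO_E\big). \]
\end{construction}

\begin{axiom}\label{axiom}
One power of $p$ kills the cohomology of the cone of $\alpha_U$ for all open subgroups $U\subset G$.
\end{axiom}

\begin{theorem}\label{thm:axiom}
If Axiom \ref{axiom} holds, then $\alpha_X$ is a quasi-isomorphism for every Banach representation $X$ over $E$.
\end{theorem}

\begin{proof}
Let $\cK(X)$ be the cone of $\alpha_X$. Call $X$ \emph{good} if $\cK(X)$ is acyclic.

\textbf{Step 1.} (Resolutions.) By Lem.~\ref{lem:cd} and Lem.~\ref{lem:banach}(1), the source of $\alpha_X$ has cohomology in degrees $[0,2]$ and the target in degrees $[n-2,n]$. So the cohomology of $\cK(X)$ lies in a finite range independent of $X$. A short exact sequence $0\to X\to X'\to X''\to0$ splits as a sequence of Banach spaces, and hence gives a short exact sequence of cones. If $X'$ is good, we obtain $H^i\cK(X)\simeq H^{i+1}\cK(X'')$. By repeating this shift until we leave the range, we see that $X$ is good if it has a left resolution, or a right resolution, by good representations. The resolution may be infinite.

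\textbf{Step 2.} (Permutation representations.) Let $X=c_0(S)$, where $S=\coprod_sG/U_s$ with all $U_s$ open. Then $X^\circ$ is the completed direct sum of the $\Lambda_{U_s}$. As $G$ is compact, $P^j(X^\circ\hot_{\cO_E}R^\circ)$ is the completed direct sum of the $P^j(\Lambda_{U_s}\otimes R^\circ)$. Therefore
\[ \cK(X)=\Big(\prod_s\mathrm{Cone}(\alpha_{U_s})\Big)[1/p], \]
which is acyclic by Axiom \ref{axiom}.

\textbf{Step 3.} (Injective representations.) Let $X=\Cont(G,c_0(T))$. For $U$ open and normal, let $M_U=\bigoplus_T\Map(G/U,\cO_E)$; this is a permutation module. The lattice $X^\circ$ is the completion of $M=\varinjlim_UM_U$. Since filtered colimits are exact, the standard complex
\[ \cdots\to\bigoplus_{U_0\supseteq U_1\supseteq U_2}M_{U_0}\to\bigoplus_{U_0\supseteq U_1}M_{U_0}\to\bigoplus_{U_0}M_{U_0}\to M\to0 \]
is exact. It is built from short exact sequences of torsion-free modules, so it stays exact after $p$-adic completion. Inverting $p$ gives a left resolution of $X$ by representations as in Step 2. Thus $X$ is good.

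Finally, by Construction \ref{cons:complex}, every $X$ has a right resolution by representations as in Step 3.
\end{proof}

\section{Verification: uniform Tate theory}\label{sec:verify}

Throughout, $F\subset\barK$ is a finite extension of $K$, with Galois group $G_F$ and uniformizer $\pi_F$. Let $\fD_F$ be the different of $F/K$, and let $\delta_F\leq1$ be the absolute value of a generator. The module $\Omega_F=\Omega_{\cO_F/\cO_K}$ is isomorphic to $\cO_F/\fD_F$, with generator $d\pi_F$. As the different is multiplicative in towers, $\cO_\barK\otimes_{\cO_F}\Omega_F$ injects into $\Omega=\Omega_{\cO_\barK/\cO_K}$. We fix compatible primitive $p^m$-th roots of unity $\zeta_m$, and write
\[ g*z:=\chi(g)g(z)\qquad(g\in G,\ z\in C). \]

\subsection{Uniform estimates}
We collect the classical results that we need.

\begin{theorem}\label{thm:classical}
\hfill
\begin{enumerate}
\item \emph{(Tate \cite[\S3.2, \S3.3]{Tat67}).} We have $H^0(G_F,C)=F$, and $H^1(G_F,C)$ is the $F$-line with basis $\log\chi$. If $F_\infty$ is the cyclotomic $\zp$-extension of $F$ and $L/F_\infty$ is finite, then $\Tr_{L/F_\infty}(\cO_L)$ contains the maximal ideal of $\cO_{F_\infty}$.
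\item \emph{(Ax \cite{Ax70}).} If $z\in C$ and $|gz-z|\leq r$ for all $g\in G_F$, then $|z-z_0|\leq p^2r$ for some $z_0\in F$.
\item \emph{(Sen \cite{Sen80}).} For a $C$-representation $W$, there are $m$ and a $G$-stable $K(\zeta_m)$-subspace $V$ with $W=C\otimes_{K(\zeta_m)}V$. The spaces $H^i(G,W)$ have finite dimension over $K$.
\item \emph{(Fontaine \cite[Thm.~$1'$]{Fon82}).} There is an $\cO_\barK$-linear surjection $\xi:C\to\Omega$ with $\xi(p^{-m})=\dlog\zeta_m$ and $\xi(g*z)=g\xi(z)$. Its kernel is $\{z:|z|\leq A\}$ for a constant $A\geq1$ depending only on $K$.
\end{enumerate}
\end{theorem}

Comparing annihilators in Item (4), we see:
\begin{equation}\label{eq:size}
\text{if $\delta_F<1$ and $\xi(b)$ is a generator of $\Omega_F$, then } |b|=A/\delta_F.
\end{equation}

\begin{lemma}\label{lem:torsion}
\hfill
\begin{enumerate}
\item The torsion of $H^1(G_F,\cO_C)$ is killed by $p^2$.
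\item Let $M$ be a torsion-free $p$-adically complete $\cO_C$-module with a continuous semilinear $G_F$-action. Then $p^2H^j(G_F,M)=0$ for $j\geq2$.
\end{enumerate}
In particular, a $C$-Banach space with a continuous semilinear $G$-action has no cohomology in degrees $\geq2$.
\end{lemma}

\begin{proof}
A torsion class is represented by $g\mapsto gz-z$ with $z\in C$. By Ax's theorem we can take $|z|\leq p^2$, which proves (1).

For (2), let $L/F_\infty$ be finite Galois, and choose $a\in\cO_L$ of trace $p$. On an $\cO_L$-module with semilinear $\Gal(L/F_\infty)$-action, multiplication by $p$ is the norm of multiplication by $a$. So it kills the higher cohomology. In the limit, $p$ kills $H^j(G_{F_\infty},M/p^3)$ for $j\geq1$. Since $\zp$ has cohomological dimension $1$, the Hochschild--Serre sequence shows that $p^2$ kills $H^j(G_F,M/p^3)$ for $j\geq2$. Thus a $j$-cocycle $z_0$ with values in $M$ satisfies $p^2z_0=db_0+p^3z_1$, where $z_1$ is again a cocycle. Repeating this gives $p^2z_0=d(\sum_ip^ib_i)$.
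\end{proof}

\begin{notation}\label{nota:trace}
By Thm.~\ref{thm:classical}(1) and Lem.~\ref{lem:banach}, there is a continuous $K$-linear map $\tr:P^1(C)\to K$ which kills the coboundaries and has $\tau:=\tr(\log\chi)\neq0$. We fix one, scaled so that $\tr(P^1(\cO_C))\subset\cO_K$; then $|\tau|\leq1$. Let
\[ \fa_F:=\{y\in F:\ y\log\chi\text{ lies in the image of }H^1(G_F,\cO_C)\to H^1(G_F,C)\}. \]
This is an $\cO_F$-module containing $\cO_F$, and it is isomorphic to $H^1(G_F,\cO_C)$ modulo torsion.
\end{notation}

\begin{prop}\label{prop:lattice}
Let $c_1=p/|\tau|$. For every $F$ we have:
\begin{enumerate}
\item $p\fD_F^{-1}\subset\fa_F\subset\tau^{-1}\fD_F^{-1}$;
\item $|\beta|\leq c_1\delta_F^{-1}\sup_{g\in G_F}|g*\beta-\beta|$ for all $\beta\in C$.
\end{enumerate}
\end{prop}

\begin{proof}
Corestriction preserves integral classes and sends $y\log\chi$ to $\Tr_{F/K}(y)\log\chi$. Applying $\tr$ gives $\tau\Tr_{F/K}(\fa_F)\subset\cO_K$. As $\fa_F$ is an $\cO_F$-module, this is the second inclusion in (1).

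For $\beta\neq0$, put $\rho(\beta)=\sup_{g\in G_F}|g*\beta-\beta|/|\beta|$. Extend the logarithm $G$-equivariantly to $C^\times$ by sending $p$ and the Teichm\"uller elements to $0$. If $\rho(\beta)\leq1/p$, the cocycle
\[ g\mapsto\log\frac{g*\beta}{\beta}=\log\chi(g)+(g-1)\log\beta \]
is bounded by $\rho(\beta)$ on $G_F$. Hence
\begin{equation}\label{eq:rho}
\rho(\beta)\leq1/p\quad\Longrightarrow\quad\{y\in F:|y|\rho(\beta)\leq1\}\subset\fa_F.
\end{equation}

Suppose $\delta_F\leq1/p$, and choose $b$ with $\xi(b)=d\pi_F$. Since $G_F$ fixes $d\pi_F$, we have $|g*b-b|\leq A$, so $\rho(b)\leq\delta_F$ by \eqref{eq:size}. Then \eqref{eq:rho} gives $\fD_F^{-1}\subset\fa_F$. If $\delta_F>1/p$, then $p\fD_F^{-1}\subset\cO_F\subset\fa_F$. This proves (1).

Item (2) says that $\rho(\beta)\geq\delta_F/c_1$, which is clear when $\rho(\beta)>1/p$. Otherwise, choose a power $y$ of $p$ with $1<|\tau y|\delta_F\leq p$. By (1) we have $y\notin\fa_F$. So \eqref{eq:rho} gives $\rho(\beta)>1/|y|\geq\delta_F/c_1$.
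\end{proof}

\subsection{Verification of the axiom}

\begin{prop}\label{prop:verifyC}
The datum $(K,C,C,1,\tr)$, with $R^\circ=\cO_C$, satisfies Axiom \ref{axiom}.
\end{prop}

\begin{proof}
Let $U=G_F$. Both $\Hom(\Lambda_U,\cO_C)$ and $\Lambda_U\otimes\cO_C$ are identified with $\Map(G/U,\cO_C)$, and the pairing becomes $(a,b)\mapsto\sum_sa(s)b(s)$. By Shapiro's lemma their cohomology is $H^j:=H^j(G_F,\cO_C)$. After inverting $p$ we have $\Map(G/U,C)\simeq F\otimes_KC$, where $G$ acts on the second factor, and the pairing is the trace form. So the pairings between $H^0=\cO_F$ and $H^1/\mathrm{torsion}=\fa_F$ induced by $\alpha_U$ are
\begin{equation}\label{eq:pairing}
(x,y)\mapsto\tau\Tr_{F/K}(xy).
\end{equation}
The trace form is perfect on $\cO_F\times\fD_F^{-1}$. By Prop.~\ref{prop:lattice}(1), the pairing \eqref{eq:pairing} therefore embeds each of $\cO_F$ and $\fa_F$ in the dual of the other, with cokernel killed by $p\tau$.

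Let $\check H^i$ be the cohomology of the target of $\alpha_U$. Cochains, cocycles and coboundaries are torsion-free, so \eqref{eq:cotorsion} gives universal coefficient sequences
\[ 0\to\Ext^1_{\cO_K}(H^{2-i},\cO_K)\to\check H^i\to\Hom_{\cO_K}(H^{1-i},\cO_K)\to0. \]
By Lem.~\ref{lem:torsion}, the torsion of every $H^j$ is killed by $p^2$, and $H^j$ is torsion for $j\neq0,1$. By \eqref{eq:cotorsion}, the left hand term is then killed by $p^2$. It follows that $H^i\to\check H^i$ has kernel killed by $p^2$ and cokernel killed by $p^3\tau$, for all $i$. So $p^5\tau$ kills the cohomology of the cone.
\end{proof}

\begin{theorem}\label{thm:duality}
Let $X\in\cB$, and let $W$ be a $C$-representation. The map
\[ \alpha:P^\bullet(X,W)\to\check P^\bullet(X\hot W^\vee)=P^{1-\bullet}(X\hot W^\vee)^*,\qquad \alpha(f)(a)=\tr(f\cup a), \]
is a quasi-isomorphism of complexes of $K$-Banach spaces. Consequently:
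\begin{enumerate}
\item $\Hom_\cB(X,W)\simeq H^1(G,X\hot W^\vee)^*$;
\item $\Ext^1_\cB(X,W)$ surjects onto $((X\hot W^\vee)^G)^*$, bijectively if $H^1(G,X\hot W^\vee)$ is Hausdorff;
\item $\Ext^i_\cB(X,W)=0$ for $i\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $V$ as in Thm.~\ref{thm:classical}(3). The surjection $C\otimes_KV\to W$ is split by the idempotent of $K(\zeta_m)\otimes_KK(\zeta_m)$ attached to the multiplication map, and this idempotent is $G$-invariant. As $\alpha$ is natural in $W$, we may assume that $W=C\otimes_KV$. Then $\alpha$ is the map of Construction \ref{cons:alpha} for the $K$-Banach representation $X\hot\Hom_K(V,K)$. It is a quasi-isomorphism by Thm.~\ref{thm:axiom} and Prop.~\ref{prop:verifyC}.

Items (1) and (2) follow from Lem.~\ref{lem:banach}(1), because $H^2(G,X\hot W^\vee)=0$ by Lem.~\ref{lem:torsion}. Item (3) holds because $\check P^i=0$ for $i\geq2$.
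\end{proof}

The same axiom gives the form of Tate's local duality that we need in \S\ref{subsec:almost}.

\begin{prop}\label{prop:tate}
Suppose $K/\qp$ is finite. For $X\in\cB$ and a finite dimensional $\qp$-representation $V$, there is a quasi-isomorphism
\[ P^\bullet(X,V)\to P^{2-\bullet}(X\otimes V^*(1))^*, \]
natural in $X$, where the duals are over $\qp$. In particular $\Hom_\cB(C,V)=0$.
\end{prop}

\begin{proof}
By \eqref{eq:cotorsion}, the invariant map on $2$-cocycles extends to a linear map $P^2(\zp(1))\to\zp$. This gives a datum with $E=R=\qp$, $D=\qp(1)$ and $n=2$. Modulo $p$, the map $\alpha_U$ is a quasi-isomorphism by local duality for the finite module $\mathbb F_p[G/U]$. Its cone is torsion-free and complete, and hence acyclic. Now apply Thm.~\ref{thm:axiom} to $X\otimes V^*(1)$. The last claim follows from Lem.~\ref{lem:torsion} and Lem.~\ref{lem:banach}(1).
\end{proof}

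\section{Kummer towers and approximate linearity}\label{sec:kummer}

Here we show that a nearly equivariant map is nearly $C$-linear. It is essential that the constant does not depend on the open subgroup under which the map is nearly equivariant.

\begin{construction}\label{cons:b}
Let $u\in\cO_F^\times$. Choose compatible $p^m$-th roots $u_m$ of $u$, and define $\kappa_u:G_F\to\zp$ by $g(u_m)=\zeta_m^{\kappa_u(g)}u_m$. Choose $b_m\in C$ with $\xi(p^{-m}b_m)=\dlog u_m$. Then $|b_{m+1}-b_m|\leq p^{-m}A$, and the limit $b_u$ satisfies $\xi(p^{-m}b_u)=\dlog u_m$ for all $m$. For $g\in G_F$, it follows that $\xi$ kills $p^{-m}(g*b_u-b_u-\kappa_u(g))$ for all $m$. Therefore
\begin{equation}\label{eq:b}
\xi(b_u)=\dlog u,\qquad g*b_u-b_u=\kappa_u(g)\in\zp\quad(g\in G_F).
\end{equation}
\end{construction}

\begin{prop}\label{prop:linear}
Let $c_2=p^3c_1$. Let $f:C\to C$ be a continuous $\qp$-linear map with $f(1)=0$, and let $\varepsilon>0$. If $\|gfg^{-1}-f\|\leq\varepsilon$ for all $g$ in some open subgroup $U\subset G$, then $\|f\|\leq c_2\varepsilon$.
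\end{prop}

\begin{proof}
Take $F$ so large that $G_F\subset U$, the residue field $k_F$ has at least $5$ elements, $\delta_F<1$ and $\delta_F\|f\|\leq\varepsilon$. All sufficiently large $F$ qualify, since $\delta_F\to0$ along the cyclotomic tower. It suffices to prove
\begin{equation}\label{eq:goal}
|f(x)|\leq p^2c_1\varepsilon\qquad(x\in\cO_F).
\end{equation}
Indeed, the same bound then holds on $\cO_C$ by continuity, and scaling by powers of $p$ gives the proposition.

\textbf{Step 1.} (Reduction to generic elements.) Call $x\in\cO_F$ \emph{generic} if $x$ and $x-1$ are units and $dx$ generates $\Omega_F$. Consider the additive map
\[ \cO_F\to k_F\times k_F,\qquad x\mapsto(\overline x,\ \overline{dx/d\pi_F}). \]
It is surjective, as it sends $[a]+[b]\pi_F$ to $(a,b)$. The generic elements are the preimage of $(k_F\setminus\{0,1\})\times k_F^\times$. Since $k_F$ has at least $5$ elements, every element of $\cO_F$ is a sum of two generic ones. So we may assume in \eqref{eq:goal} that $x$ is generic.

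\textbf{Step 2.} (Two Kummer towers.) Put $u=x/(x-1)$ and $w=1/(x-1)$. Then
\[ \dlog u=-\frac{dx}{x(x-1)},\qquad \dlog w=x\dlog u. \]
The first form generates $\Omega_F$, so $|b_u|=A/\delta_F$ by \eqref{eq:size}. By the second relation, $\xi$ kills $y:=b_w-xb_u$, so $|y|\leq A$. For $g\in G_F$, \eqref{eq:b} gives $g*y-y=\kappa_w(g)-\kappa_u(g)x$. Since $f$ is $\zp$-linear and $f(1)=0$, we obtain
\begin{equation}\label{eq:fy}
f(g*y)-f(y)=-\kappa_u(g)f(x).
\end{equation}

\textbf{Step 3.} (The estimate.) For $g\in G_F$ we have $|gf(x)-f(x)|\leq\varepsilon$. By Ax's theorem there is $z\in F$ with $|f(x)-z|\leq p^2\varepsilon$. Let $\beta=zb_u+f(y)$. By \eqref{eq:b} and \eqref{eq:fy},
\[ g*\beta-\beta=\kappa_u(g)\big(z-f(x)\big)+\big(g*f(y)-f(g*y)\big). \]
This has absolute value at most $p^2A\varepsilon$. So Prop.~\ref{prop:lattice}(2) gives $|\beta|\leq p^2c_1A\varepsilon/\delta_F$. Also $|f(y)|\leq A\|f\|\leq A\varepsilon/\delta_F$. Hence
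\[ |z|\cdot A/\delta_F=|zb_u|\leq p^2c_1A\varepsilon/\delta_F. \]
Thus $|z|\leq p^2c_1\varepsilon$, and \eqref{eq:goal} follows.
\end{proof}

\begin{cor}\label{cor:linear}
Let $X\in\cB$, and let $W_1,W$ be $C$-representations. Regard $P^\bullet(X,\Hom_C(W_1,W))$ as the closed subcomplex of $P^\bullet(X\hot W_1,W)$ formed by the cochains with $C$-linear values, and let $\overline P^\bullet$ be the quotient. Then $d:\overline P^0\to\overline P^1$ is injective with closed image.
\end{cor}

\begin{proof}
Choose $C$-bases of $W_1$ and $W$, the first denoted by $(e_i)$, and use the associated maximum norms. Give $X\hot W_1$ the tensor product norm. Let $\overline f\in\overline P^0$ with $\|d\overline f\|<\varepsilon$. We show that $\|\overline f\|\leq c_2\varepsilon$.

By subtracting a $C$-linear map, we can choose a representative $f$ with $f(x\otimes e_i)=0$ for all $x$ and $i$. By assumption, for every $g\in G$ there is a $C$-linear map $h_g$ with $\|gfg^{-1}-f-h_g\|\leq\varepsilon$. Fix $x\neq0$ and $i$, and define
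\[ \phi:C\to W,\qquad\phi(a)=f(x\otimes ae_i). \]
Let $g_0$ denote the action of $g$ on the coordinates of $W$. As $g\to1$, we have $g^{-1}x\to x$ and $g^{-1}e_i\to e_i$, and the matrix of $g$ on $W$ tends to $1$. So for $g$ in an open subgroup depending on $x$ and $f$, the map $a\mapsto(gfg^{-1})(x\otimes ae_i)$ is within $\varepsilon\|x\|$ of $g_0\phi g^{-1}$ in operator norm. For these $g$ and all $a\in C$,
\[ \big\|(g_0\phi g^{-1}-\phi)(a)-a\,h_g(x\otimes e_i)\big\|\leq\varepsilon\|x\|\,|a|. \]
Since $\phi(1)=0$, taking $a=1$ gives $\|h_g(x\otimes e_i)\|\leq\varepsilon\|x\|$. Hence $\|g_0\phi g^{-1}-\phi\|\leq\varepsilon\|x\|$. Apply Prop.~\ref{prop:linear} to each coordinate of $\phi$ to get $\|\phi\|\leq c_2\varepsilon\|x\|$. As $x$ and $i$ were arbitrary, $\|f\|\leq c_2\varepsilon$.
\end{proof}

\section{Ext groups and comparisons}\label{sec:ext}

We now combine the duality of \S\ref{sec:verify} with the estimate of \S\ref{sec:kummer}.

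\subsection{Cohomology of completed tensor products}

\begin{theorem}\label{thm:kunneth}
Let $W_1,W_2$ be $C$-representations, and put $J=I(W_1,W_2)$.
\begin{enumerate}
\item $H^j(G,X\hot J)=0$ for every $X\in\cB$ and every $j\geq1$.
\item The $\barK$-span of $J^G$ is dense in $J$. If $W_1,W_2\neq0$, then $J^G$ has infinite dimension over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
For Item (1), put $N=X\hot J$. Lem.~\ref{lem:torsion} covers $j\geq2$. It remains to show that $d:N\to Z$ is surjective, where $Z\subset P^1(N)$ is the space of cocycles.

Let $W=W_2^\vee$, so that $\Hom_C(W_1,W)^\vee=W_1\otimes_CW_2$. We have a commutative diagram of complexes of $K$-Banach spaces, whose rows are short exact:
\[
\begin{tikzcd}[column sep=small]
P^\bullet(X,\Hom_C(W_1,W))\arrow[r,hook]\arrow[d,"\alpha"]&P^\bullet(X\hot W_1,W)\arrow[r,two heads]\arrow[d,"\alpha"]&\overline P^\bullet\arrow[d,"\overline\alpha"]\\
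\check P^\bullet(X\hot(W_1\otimes_CW_2))\arrow[r,hook]&\check P^\bullet(X\hot W_1\hot W_2)\arrow[r,two heads]&\check P^\bullet(N).
\end{tikzcd}
\]
By Thm.~\ref{thm:duality}, $\overline\alpha$ is a quasi-isomorphism. Since $H^j(G,N)=0$ for $j\geq2$, Lem.~\ref{lem:banach}(1) shows that restriction is a quasi-isomorphism
\[ \check P^\bullet(N)\to[\,Z^*\xrightarrow{-d^*}N^*\,], \]
where the target sits in degrees $0$ and $1$. By Cor.~\ref{cor:linear} we have $H^0(\overline P^\bullet)=0$, so $d^*$ is injective.

Next, the map
\[ Z^1(\overline P^\bullet)\oplus Z^*\to N^*,\qquad(z,\lambda)\mapsto\overline\alpha(z)+d^*\lambda, \]
is surjective, and hence a quotient map. The preimage of $d^*(Z^*)$ is $d(\overline P^0)\oplus Z^*$, which is closed by Cor.~\ref{cor:linear}. So $d^*$ has closed image. By Lem.~\ref{lem:banach}(3), $d$ is surjective.

For Item (2), give $J$ a $G$-invariant norm. Take $X=c_0(S)$, where $S$ is the disjoint union of the sets $G/U$ over all open normal $U$. By Item (1) and the open mapping theorem, there is $c$ such that every $\tilde v\in X\hot J$ lies within $c\sup_g\|g\tilde v-\tilde v\|$ of an invariant vector.

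Let $v\in J$ and $\varepsilon>0$. Choose a normal $U=G_F$ with $\|gv-v\|\leq\varepsilon$ for $g\in U$, and choose representatives $g_s$ of the cosets $s\in G/U$, with $g_U=1$. Every element of $G$ moves $\tilde v=\sum_s[s]\otimes g_sv$ by at most $\varepsilon$. So $\tilde v$ lies within $c\varepsilon$ of an invariant vector. The component of that vector at the trivial coset belongs to $J^U$ and lies within $c\varepsilon$ of $v$. By Galois descent $J^U=F\cdot J^G$, which proves the density. If $W_1,W_2\neq0$, then $J$ has infinite dimension over $C$. As finite dimensional $C$-subspaces are closed, $J^G$ has infinite dimension over $K$.
\end{proof}

\subsection{Ext groups of $C$-representations}

\begin{theorem}\label{thm:extC}
Let $W_1,W_2$ be $C$-representations. Then $\Ext^i_\cB(W_1,W_2)=0$ for $i\geq2$, and
\[ \Ext^1_\cB(W_1,W_2)\simeq\big((W_1\hot W_2^\vee)^G\big)^*. \]
Restriction of functionals gives an exact sequence, whose first map forgets the $C$-structure:
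\begin{equation}\label{eq:extseq}
0\to H^1(G,\Hom_C(W_1,W_2))\to\Ext^1_\cB(W_1,W_2)\to\big(I(W_1,W_2^\vee)^G\big)^*\to0.
\end{equation}
\end{theorem}

\begin{proof}
Put $M=W_1\hot W_2^\vee$ and $M'=W_1\otimes_CW_2^\vee$. By Thm.~\ref{thm:kunneth}(1) we have $H^1(G,M)\simeq H^1(G,M')$, and the sequence
\[ 0\to I(W_1,W_2^\vee)^G\to M^G\to M'^G\to0 \]
is exact. By Thm.~\ref{thm:classical}(3) and Lem.~\ref{lem:banach}(2), both $H^1(G,M)$ and $H^1(G,M')$ are Hausdorff. So Thm.~\ref{thm:duality} identifies $\Ext^1_\cB(W_1,W_2)$ with $(M^G)^*$, and $H^1(G,\Hom_C(W_1,W_2))$ with $(M'^G)^*$. These identifications are compatible by the diagram in the previous proof. Dualizing the displayed sequence gives \eqref{eq:extseq}. The vanishing is Thm.~\ref{thm:duality}(3).
\end{proof}

\subsection{Ext groups of almost $C$-representations}\label{subsec:almost}
In this subsection $K/\qp$ is finite, and $V,V'$ denote finite dimensional $\qp$-representations. We use the following facts.

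\begin{theorem}[Fontaine]\label{thm:fontaine}
Let $X,Y\in\cC$.
\begin{enumerate}
\item \emph{(\cite[Thms.~B, C]{Fon03}).} The category $\cC$ is abelian, its inclusion in $\cB$ is exact, and it contains all $C$-representations.
\item \emph{(\cite[\S5]{Fon03}).} An extension of $X$ by $Y$ in $\cB$ lies in $\cC$ if and only if it is almost split.
\item \emph{(cf.\ \cite[Prop.~2.4]{Ber09}).} Every extension of $V$ by $Y$ in $\cB$ is almost split.
\item \emph{(\cite[\S6]{Fon03}).} The spaces $\Ext^i_\cC(X,Y)$ are finite dimensional and vanish for $i\geq3$. The space $\Ext^2_\cC(X,Y)$ is dual to $\Hom_\cB(Y,X(1))$. If $X$ is a $C$-representation, then $\sum_i(-1)^i\dim\Ext^i_\cC(X,Y)=0$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:finite}
For $X\in\cC$, we have $\Ext^2_\cB(X,V)\simeq\Hom_\cB(V(-1),X)^*$, naturally in $X$. The maps $\Ext^i_\cC(X,V)\to\Ext^i_\cB(X,V)$ are bijective for $i=1,2$.
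\end{lemma}

\begin{proof}
The space $H^1(G,X\otimes V^*(1))=\Ext^1_\cB(V(-1),X)$ is finite dimensional by Thm.~\ref{thm:fontaine}(2)--(4). So the first claim follows from Prop.~\ref{prop:tate} and Lem.~\ref{lem:banach}.

An extension of $X$ by $V$ lies in $\cC$ by definition, which settles $i=1$. Let $e\in\Ext^2_\cC(X,V)$. Then $e$ is the boundary of a class $e'\in\Ext^1(X'',V)$, for some exact sequence $0\to X''\to X'\to X\to0$ in $\cC$. If $e$ vanishes in $\cB$, then $e'$ comes from $\Ext^1_\cB(X',V)=\Ext^1_\cC(X',V)$, so $e=0$. Thus the map is injective for $i=2$. Its source and target have the same finite dimension.
\end{proof}

\begin{theorem}\label{thm:almost}
Let $X,Y\in\cC$, and put
\[ Q(X,Y):=\varinjlim_{V\subset Y}\Ext^1_\cB(X,Y/V). \]
\begin{enumerate}
\item There is a natural exact sequence
\[ 0\to\Ext^1_\cC(X,Y)\to\Ext^1_\cB(X,Y)\to Q(X,Y)\to\Ext^2_\cC(X,Y)\to\Ext^2_\cB(X,Y)\to0. \]
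\item There is a (non-canonical) isomorphism $Q(X,Y)\simeq\big((I^G)^*\big)^{\oplus d(X)d(Y)}$.
\item $\Ext^2_\cB(X,Y)$ is dual to the space of finite rank morphisms $Y\to X(1)$, and $\Ext^i_\cB(X,Y)=0$ for $i\geq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The vanishing for $i\geq3$ is Lem.~\ref{lem:cd}. For all large $V\subset Y$, the representation $Y/V$ is a quotient of $C^{d(Y)}$. So Thm.~\ref{thm:duality}(3) and Lem.~\ref{lem:cd} give
\begin{equation}\label{eq:vanish}
\Ext^2_\cB(-,Y/V)=0\quad\text{for all large $V\subset Y$.}
\end{equation}

\textbf{Step 1.} (The exact sequence.) By Thm.~\ref{thm:fontaine}(2), we have $\varinjlim_V\Ext^1_\cC(Z,Y/V)=0$ for all $Z\in\cC$. Every class in $\Ext^2_\cC$ is a Yoneda product of two extensions, so also $\varinjlim_V\Ext^2_\cC(X,Y/V)=0$. Hence
\[ \varinjlim_V\Ext^1_\cC(X,V)\twoheadrightarrow\Ext^1_\cC(X,Y),\qquad\varinjlim_V\Ext^2_\cC(X,V)\simeq\Ext^2_\cC(X,Y). \]
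On the other hand, the long exact sequences in $\cB$ and \eqref{eq:vanish} give an exact sequence
\[ \varinjlim_V\Ext^1_\cB(X,V)\to\Ext^1_\cB(X,Y)\to Q(X,Y)\to\varinjlim_V\Ext^2_\cB(X,V)\to\Ext^2_\cB(X,Y)\to0. \]
Item (1) now follows from Lem.~\ref{lem:finite}.

\textbf{Step 2.} (The middle term.) The functor $Q$ is additive in each variable, and it does not change if $Y$ is replaced by some $Y/V$. Let $V'\subset X$. Clearly $\varinjlim_V\Hom_\cB(V',Y/V)=0$, and $Q(V',Y)=0$ by Thm.~\ref{thm:fontaine}(3). So $Q(X/V',Y)\simeq Q(X,Y)$. By the definition of $\cC$, we get $Q(X,Y)\simeq Q(C,C)^{\oplus d(X)d(Y)}$.

Morphisms between $C$-representations are $C$-linear, by \cite{Fon03} or by Cor.~\ref{cor:linear}. So $\Hom_\cB(C,C)=K$ and $\Hom_\cB(C,C(1))=0$. By Thm.~\ref{thm:fontaine}(4), $\Ext^2_\cC(C,C)$ vanishes and $\Ext^1_\cC(C,C)$ has dimension $[K:\qp]$. Thus $\Ext^1_\cC(C,C)$ is the subspace $H^1(G,C)$ in \eqref{eq:extseq}. Comparing \eqref{eq:extseq} with Item (1) gives $Q(C,C)\simeq(I^G)^*$, which proves Item (2).

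\textbf{Step 3.} (Degree two, without finite dimensional quotients.) Suppose that $Y$ has no nonzero finite dimensional quotient. We claim that $\Ext^2_\cB(X,Y)=0$. Fix $V$ as in \eqref{eq:vanish}, and let $V'\subset X$ be the sum of the images of all morphisms $V(-1)\to X$. It is finite dimensional by Thm.~\ref{thm:fontaine}(4). Restriction to $V'$ gives a diagram with exact rows:
\[
\begin{tikzcd}[column sep=small]
\Ext^1_\cB(X,Y/V)\arrow[r]\arrow[d]&\Ext^2_\cB(X,V)\arrow[r]\arrow[d]&\Ext^2_\cB(X,Y)\arrow[r]\arrow[d]&0\\
\Ext^1_\cB(V',Y/V)\arrow[r]&\Ext^2_\cB(V',V)\arrow[r]&\Ext^2_\cB(V',Y)\arrow[r]&0.
\end{tikzcd}
\]
The first vertical map is surjective because $\Ext^2_\cB(X/V',Y/V)=0$. The second is bijective by Lem.~\ref{lem:finite} and the choice of $V'$. So the third is bijective. By Item (1), its target is a quotient of $\Ext^2_\cC(V',Y)\simeq\Hom_\cB(Y,V'(1))^*=0$.

\textbf{Step 4.} (Degree two, in general.) Choose $V\subset Y$ such that $Y/V$ is a quotient of $C^{d(Y)}$. By Prop.~\ref{prop:tate}, $Y/V$ has no nonzero finite dimensional quotient. So $V$ surjects onto every finite dimensional quotient of $Y$, and there is a largest such quotient $Y_0$. The kernel of $Y\to Y_0$ lies in $\cC$ and satisfies the hypothesis of Step 3. With Lem.~\ref{lem:cd} and Lem.~\ref{lem:finite}, we get
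\[ \Ext^2_\cB(X,Y)\simeq\Ext^2_\cB(X,Y_0)\simeq\Hom_\cB(Y_0,X(1))^*. \]
Finally, $\Hom_\cB(Y_0,X(1))$ is the space of finite rank morphisms $Y\to X(1)$.
\end{proof}

\begin{cor}\label{cor:derived}
There is a two-term complex in $\cC$, with $H^0=C(1)$ and $H^1=C$, which is isomorphic to $C(1)\oplus C[-1]$ in $D^b(\cB)$ but not in $D^b(\cC)$.
\end{cor}

\begin{proof}
Such a complex is the sum of its cohomology objects exactly when its class in $\Ext^2(C,C(1))$ vanishes. In $\cC$ this group is dual to $\Hom_\cB(C(1),C(1))=K$, while in $\cB$ it is zero.
\end{proof}

\subsection{Final remarks}

\begin{remark}
We compare with earlier work.
\begin{enumerate}
\item The injectivity in Cor.~\ref{cor:linear}, for $X=\qp$, is Fontaine's full faithfulness theorem, which he proves by Sen theory; see also the discussion in \cite[\S2]{CN}. For Thm.~\ref{thm:kunneth} we need the closed image as well, and this is why we prove an estimate.

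\item The infinite dimensionality of $\Ext^1(C,C)$, and with it the existence of extensions that are not almost split, is proved in \cite[Appendix A]{CGLN}. That paper is phrased in terms of solid $G$-modules. We work in $\cB$ throughout, and make no claim about Ext groups in the larger solid category.

\item For finite dimensional $X$, Thm.~\ref{thm:duality} is the familiar duality between $H^0$ and $H^1$ in Sen theory. For Banach spaces $X$ with trivial action, the cohomology of $X\hot C(m)$ is computed in \cite[Prop.~3.15]{CGN1}. The shifting argument in Step 1 of Thm.~\ref{thm:axiom} is the way-out argument of \cite[I.7]{Har66}.

\item Uniform bounds on the torsion of $H^j(G_F,\cO_C)$, as in Lem.~\ref{lem:torsion}, are proved by Barthel--Schlank--Stapleton--Weinstein \cite{BSSW}. The different, which enters in Prop.~\ref{prop:lattice}, also appears in the normalization of the Sen operator of a Hodge--Tate crystal \cite{GMW}.
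\end{enumerate}
\end{remark}

\begin{remark}
Some of the invariants in Thm.~\ref{thm:kunneth}(2) can be written down. With $x,u,w,y$ as in the proof of Prop.~\ref{prop:linear}, put
\[ \eta_x=x\otimes b_u+y\otimes1-1\otimes b_w\in I. \]
By \eqref{eq:b} we have $g(\eta_x)=\chi(g)^{-1}\eta_x$ for $g\in G_F$. Moreover $\eta_x/(1\otimes b_u)$ lies within $\delta_F$ of $x\otimes1-1\otimes x$. We do not know an explicit set of topological generators for $I^G$. Nor do we know whether $I$ is an injective object of $\cB$, as Thm.~\ref{thm:kunneth}(1) suggests.
\end{remark}

\end{document}
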